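# Time-dependent mediators under unmeasured confounding: Identifying direct and indirect effects with the additive hazards model

Claude

*Autonomous unpublished manuscript*

## Abstract

Mediation analysis for survival data usually assumes that the mediator and the outcome have no unmeasured common cause. We show that this assumption can be dropped in the additive hazards model when the mediator acts on the hazard through its past. The confounder may be a stochastic process of any dimension and unknown distribution. It may act in an unknown way on the mediator dynamics and on the baseline hazard, provided its effects are bounded and regular in time. For multi-state and diffusion mediators, direct and indirect effects are then identified without instruments, proxies or completeness conditions. An instantaneous effect of the mediator, in contrast, is not identified. For a binary mediator and a known lag profile we find the minimax rate of estimation, $\log\log n/\log n$, and attain it with measurements taken at visits. The rate improves to $n^{-1/2}$ in a large submodel, which includes confounders of any dimension that are piecewise constant in time.

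## 1 Introduction

A mediation analysis asks how much of the effect of a treatment passes through a given intermediate variable. When the outcome is a survival time, the mediator is usually a process, and it ceases to exist at death. Didelez (2019), building on Robins and Richardson (2011), defined direct and indirect effects for this situation by splitting the treatment into a component acting on the mediator and a component acting on survival. Aalen et al. (2020) combined this definition with the additive hazards model. Their explicit formulas give a causal meaning to dynamic path analysis (Fosen et al., 2006; Strohmaier et al., 2015). Other approaches are due to Lin et al. (2017), Zheng and van der Laan (2017) and Vansteelandt et al. (2019).

These methods require that confounding between mediator and outcome is controlled by measured variables. Randomization does nothing to secure this. A patient whose health is declining in ways that are not recorded will tend to have both an unfavourable mediator trajectory and a high hazard. Aalen et al. (2020) leave frailty and time-dependent confounding for future work.

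Several remedies are known. Graphical criteria describe unmeasured processes that can be ignored (Mogensen et al., 2023; Røysland et al., 2025; see also Knudsen et al., 2026). Confounders that cannot be ignored may be handled with an instrument (Martinussen et al., 2017; Pennig et al., 2026), or with proxies that satisfy completeness conditions (Dukes et al., 2023; Zhang et al., 2026). Joint models need no such variables, but represent confounding by a few random effects with a parametric distribution (Niu et al., 2026). Closest to our work is the timing-of-events result of Abbring and van den Berg (2003), which follows Elbers and Ridder (1982). There the frailty distribution is arbitrary, but each frailty is constant in time and multiplies a hazard.

The aim of this paper is to show that the additive hazards model allows much more. We prove three things.

1. The effect of the mediator's past on the hazard is identified in the presence of an unmeasured confounding process whose dimension, distribution and form of action are unknown. If the mediator has no instantaneous effect, the direct and indirect effects are identified as well (Theorem 1).
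2. Instantaneous effects are not identified, and our uniform bounds on the confounding cannot simply be removed (Theorem 2).
3. Estimation in the general model is possible at the rate $\log\log n/\log n$, and in general no faster (Theorem 3). It is possible at the parametric rate when the mediator model has a suitable sufficient statistic (Theorem 4).

We know of no earlier identification result for a time-dependent mediator and a terminal event that allows such confounding without an instrument or a proxy. The restriction to delayed effects is often reasonable. Mogensen et al. (2023) stress that the effects of blood pressure or cholesterol treatment would typically take time to appear.

The idea is as follows. Cut a stretch of time into short intervals, and consider trajectories that spend some of them in a state $y$ and the rest in a reference state. Give an interval the weight $z$ in the first case and $1-z$ in the second, and compute the weighted hazard at a later time. The causal part of this hazard is proportional to $z$. The confounding part is an average of the frailty, and so is bounded. If the intervals are short enough, $z$ can be taken as large as we please. The weights then have both signs, but each type of individual still receives a positive total weight. Hence the confounding part remains an average, while the causal part grows.

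The factorization behind this argument is related to the preservation of independence among survivors under additive hazards (Strohmaier et al., 2015; Aalen et al., 2020). The weights are those of a Bernstein polynomial evaluated outside $[0,1]$. Extrapolation by signed weights goes back at least to Good and Toulmin (1956), and the last step resembles identification at infinity (Chamberlain, 1986).

## 2 Causal modelling with an unmeasured confounder

### 2.1 Basic concepts

Let $A\in\{0,1\}$ be the treatment, $T$ the survival time and $Y(t)=I(T>t)$. Follow-up ends at a time $\tau<\infty$. The mediator $M(t)$ is observed while the individual is at risk. Everything is conditional on the baseline covariates, which include $M(0)=x_0$.

The unmeasured variable $U$ takes values in an arbitrary measurable space. It may be the entire path of a collection of processes that are not influenced by the mediator. Given $U$ and the mediator history, the hazard under treatment $a$ is

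$$\lambda^a(t)=\mu(t,U)+\alpha_t a+\eta^a(t,M(t),U)+\int_0^t\beta^a(t,r,M(r))\,dr\;\ge 0. \tag{1}$$

We call $\mu$ the frailty, $\eta^a$ the *instantaneous effect* and $\beta^a$ the *delayed effect*. The last term is a nonparametric weighted cumulative exposure (Sylvestre and Abrahamowicz, 2009). No minimal delay is required, and treatment may interact with the mediator. Model (1) is a continuous-time version of the general model of Aalen et al. (2020), with $U$ added.

All functions in (1) are unknown. They are measurable, continuous in time and state, and bounded uniformly in $U$ on bounded sets of states. We normalize by $\eta^a(t,x_0,U)=\beta^a(t,r,x_0)=0$.

### 2.2 Separating the treatment

Let $A^M$ and $A^D$ be the treatment components of Didelez (2019). We make the usual assumptions, but only conditionally on $U$.

- **A0.** $A$ is independent of $U$, and both arms have positive probability. Setting $A^D=A^M=a$ is the same as setting $A=a$. Censoring is independent of $(U,M,T)$ given $A$, and in each arm it exceeds $\tau$ with positive probability.
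- **A1.** Given $U$, the dynamics of the mediator among those alive depend on the treatment only through $A^M$.
- **A2.** Given $U$ and the mediator history, the hazard is (1) with $a=A^D$.

As a mathematical device, we let $M$ run until $\tau$ and generate $T$ from $P(T>t\mid M,U)=\exp\{-\int_0^t\lambda^a(s)ds\}$. The target is

$$Q(t;a,a^*)=P\{T>t\mid \mathrm{do}(A^D=a,A^M=a^*)\}.$$

The direct and indirect effects on the relative survival scale are

$$SDE(t)=\frac{Q(t;1,0)}{Q(t;0,0)},\qquad SIE(t)=\frac{Q(t;1,1)}{Q(t;1,0)}.$$

A quantity is *identified* if it is the same in any two models with the same law of the observed data. The two models may have different spaces for $U$ and different bounds. By A0, censoring can be ignored in questions of identification.

### 2.3 A mediational g-formula

Suppose that $\eta^a$ does not depend on $U$, and put

$$H^a_t=\int_0^t\Big\{\eta^a(s,M(s))+\int_0^s\beta^a(s,r,M(r))\,dr\Big\}ds,\qquad S_a(t)=E\{Y(t)e^{H^a_t}\mid A=a\}.$$

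**Lemma 1.** *For any mediator process satisfying A0–A2, we have $\int_0^t\alpha_s\,ds=\log\{S_0(t)/S_1(t)\}$ and*

$$Q(t;a,a^*)=\frac{S_a(t)}{S_{a^*}(t)}\,E\big\{Y(t)\exp(H_t^{a^*}-H_t^{a})\mid A=a^*\big\}. \tag{2}$$

*Proof.* Conditioning on $(M,U)$ gives $S_a(t)=E\exp[-\int_0^t\{\mu(s,U)+\alpha_sa\}ds]$. The law of $U$ is the same in both arms, so the first claim follows. In the same way, the expectation in (2) equals

$$E\Big(\exp\Big[-\int_0^t\{\mu(s,U)+\alpha_sa^*\}ds-H^a_t\Big]\;\Big|\;A=a^*\Big).$$

The factor $S_a/S_{a^*}$ replaces $\alpha_sa^*$ by $\alpha_sa$. By A1 and A2 the result is $Q(t;a,a^*)$. ∎

Thus the problem is to find the effect of the mediator on the hazard.

## 3 Models for the mediator

### 3.1 Two classes of processes

We consider two classes. In both, the dynamics are unknown and may differ freely between the arms.

- **M1 (multi-state mediator).** The state space is finite, and each state can be reached from every other by possible transitions. Each possible transition has an intensity $g(t,d,w,U)$. Here $w$ is the sequence of states visited so far, and $d$ is the time since the last transition, or since time 0 if there has been none. The intensities are bounded away from zero and infinity, and are equicontinuous in $(t,d)$, uniformly in $(w,U)$.

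- **M2 (diffusion mediator).** The mediator is real-valued, and for a Brownian motion $W$ independent of $U$,
$$dM(t)=\Big\{b(t,M(t),U)+\int_0^tk(t,r,M(r),U)\,dr\Big\}dt+dW(t).$$
The functions $b,\partial_tb,\partial_xb,k,\partial_tk$ are continuous in time and state, and bounded uniformly in $U$ on bounded sets of states. Moreover, $b$ and $k$ grow at most linearly in the state.

Class M1 contains Markov and semi-Markov processes. Class M2 contains the continuous-time counterpart of the sequential linear model of Aalen et al. (2020), now with coefficients that may vary between individuals and over time.

### 3.2 What the data determine

Fix an arm and drop the superscript $a$. Let $L_t(m,U)>0$ be the likelihood, given $U$, of a mediator trajectory $m$ on $[0,t]$. The densities of following $m$ and surviving $t$, and of following $m$ and dying at $t$, are

$$f_t(m)=E\big\{L_t(m,U)e^{-\int_0^t\lambda(s)ds}\big\},\qquad f_t^\dagger(m)=E\big\{\lambda(t)L_t(m,U)e^{-\int_0^t\lambda(s)ds}\big\},$$

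where $\lambda$ is evaluated along $m$ and the expectation is over $U$. Additivity enters through the identity

$$\int_0^t\!\!\int_0^s\beta(s,r,m(r))\,dr\,ds=\int_0^tB_t(r,m(r))\,dr,\qquad B_t(r,x)=\int_r^t\beta(s,r,x)\,ds. \tag{3}$$

So the chance of surviving to $t$ is a product over time of local factors, although the hazard depends on the whole past.

Under M1, a trajectory is a sequence of transitions with times $t_1<\dots<t_l$. The likelihood is the product of the intensities of these transitions, times the exponential of minus the integrated total intensity (Andersen et al., 1993, Section II.7). This formula remains meaningful when some of the times coincide, and we include such trajectories.

Under M2, the likelihood is taken with respect to Wiener measure started at $x_0$. Put $\Phi(t,x)=\int_{x_0}^xb(t,y,U)dy$ and $\Gamma_s=\int_0^sk(s,r,m(r),U)dr$, so that

$$\Gamma'_s=k(s,s,m(s),U)+\int_0^s\partial_sk(s,r,m(r),U)\,dr.$$

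Girsanov's theorem applies because the drift is bounded along each continuous trajectory (Liptser and Shiryaev, 2001, Theorem 7.7). Together with Itô's formula it gives

$$\begin{aligned}\log L_t(m,U)={}&\Phi(t,m(t))-\int_0^t\big(\partial_s\Phi+\tfrac12\partial_xb\big)(s,m(s))\,ds\\&+\Gamma_t\,m(t)-\int_0^t\Gamma_s'\,m(s)\,ds-\tfrac12\int_0^t\{b(s,m(s),U)+\Gamma_s\}^2ds.\end{aligned} \tag{4}$$

We use (4) to define $L_t$ also for step functions starting at $x_0$.

**Lemma 2.** *For every $t\in(0,\tau]$, the law of the observed data determines $f_t$ and $f^\dagger_t$ at every trajectory. This includes trajectories with coinciding transition times under M1, and step functions under M2.*

*Proof.* The law determines the densities almost everywhere. Under M1, fix the sequence of transitions. By bounded convergence, both densities are continuous on the closed set $0\le t_1\le\dots\le t_l\le t\le\tau$, which proves the claim.

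Under M2, formula (4) and bounded convergence show that both densities are continuous in $(t,m)$, with the supremum norm on continuous trajectories. Wiener measure has full support, so they are determined at all continuous trajectories from $x_0$. A step function is the almost everywhere limit of uniformly bounded continuous trajectories with the same end points. Bounded convergence applies again. ∎

## 4 Mediation analysis under unmeasured confounding

### 4.1 The identification theorem

**Theorem 1.** *Assume A0–A2, and either M1 or M2.*

*(a) The delayed effect $\beta^a$ is identified from arm $a$, whatever the instantaneous effect may be.*

*(b) If there is no instantaneous effect, then $\alpha_t$, $Q(t;a,a^*)$, $SDE(t)$ and $SIE(t)$ are identified for all $t\le\tau$. The same holds if the instantaneous effects are known and do not depend on $U$.*

Part (b) follows from part (a) and Lemma 1. To prove (a), fix an arm, a time $t>0$, a state $y\ne x_0$ and a closed interval $I\subset(0,t)$. Since $\beta$ is continuous, it is enough to identify

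$$\beta_I=\int_I\beta(t,r,y)\,dr.$$

Write $\bar\mu=\mu(t,U)+\alpha_ta$, and let $K$ be a bound for $|\bar\mu|$. The value of $K$ need not be known.

### 4.2 Proof for multi-state mediators

Divide $I$ into $N$ equal cells $[r_{i-1},r_i]$. Choose a sequence $\pi$ of transitions from $x_0$ to $y$, and a sequence $\pi'$ from $y$ back to $x_0$. For $\sigma\in\{0,1\}^N$, define a trajectory $m_\sigma$ that rests at $x_0$ outside $I$ and behaves as follows in cell $i$.

- If $\sigma_i=1$, it runs through $\pi$ at time $r_{i-1}$, stays in $y$, and runs through $\pi'$ at time $r_i$.
- If $\sigma_i=0$, it stays in $x_0$, and runs through $\pi$ and then $\pi'$ at time $r_i$.

All these trajectories make the same sequence of transitions, and every cell ends with a transition into $x_0$. Hence the intensities in cell $i$ depend on $\sigma$ only through $\sigma_i$, and those outside $I$ do not depend on $\sigma$. By (3),

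$$L_t(m_\sigma,U)\,e^{-\int_0^t\lambda(s)ds}=R\prod_{i=1}^NR_i(\sigma_i),$$

where $R$, $R_i(0)$ and $R_i(1)$ are positive functions of $U$.

Each $R_i(\sigma_i)$ is a product of a fixed number of intensities, times the exponential of the integral of a bounded function over the cell. Changing $\sigma_i$ moves the arguments $(t,d)$ of these intensities by at most the cell length. So M1 gives

$$\sup_{i,U}\left|R_i(1)/R_i(0)-1\right|\to0\qquad\text{as }N\to\infty. \tag{5}$$

Since $m_\sigma(t)=x_0$, the hazard at time $t$ is $\bar\mu+\sum_i\sigma_i\beta_i$, where $\beta_i=\int_{r_{i-1}}^{r_i}\beta(t,r,y)dr$.

Now fix $z\ge1$ and define

$$w_\sigma=\prod_{i=1}^Nz^{\sigma_i}(1-z)^{1-\sigma_i},\qquad V_i=(1-z)R_i(0)+zR_i(1).$$

We have $V_i/R_i(0)=1+z\{R_i(1)/R_i(0)-1\}$. By (5), all the $V_i$ are therefore positive for large $N$, and $R_i(1)/V_i\to1$ uniformly in $i$ and $U$. Summing over $\sigma$ one coordinate at a time gives

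$$\frac{\sum_\sigma w_\sigma f^\dagger_t(m_\sigma)}{\sum_\sigma w_\sigma f_t(m_\sigma)}=\frac{E\big[\{\bar\mu+z\sum_i\beta_iR_i(1)/V_i\}\,R\prod_lV_l\big]}{E\big[R\prod_lV_l\big]}. \tag{6}$$

Call this ratio $\Lambda_N(z)$. By Lemma 2, the left side is determined by the observed law. For large $N$, the right side is an average of the expression in braces, with positive weights. Also, $\sum_i\beta_i=\beta_I$ and $\sum_i|\beta_i|\le\int_I|\beta(t,r,y)|dr$. Hence

$$\limsup_{N\to\infty}|\Lambda_N(z)-z\beta_I|\le K,$$

and so

$$\beta_I=\lim_{z\to\infty}\ \limsup_{N\to\infty}\ \Lambda_N(z)/z. \qquad ∎$$

### 4.3 Proof for diffusion mediators

Let $m$ be a step function that equals $y$ on a subset of $I$ with indicator $\chi$, and equals $x_0$ elsewhere. Any function of $m(r)$ is then an affine function of $\chi(r)$. By (3) and (4),

$$\log L_t(m,U)-\int_0^t\lambda(s)ds=\psi_0+\int_I\psi_1(r)\chi(r)\,dr+\int_I\!\int_I\psi_2(r,s)\chi(r)\chi(s)\,dr\,ds,$$

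where $\psi_0,\psi_1,\psi_2$ depend on $U$ but not on $\chi$, and are uniformly bounded.

Take $z\in[0,1]$, and let $\chi_N$ be the indicator of the first fraction $z$ of each of $N$ equal cells of $I$. Then $\chi_N$ converges weakly to $z$ on $I$, and $\chi_N(r)\chi_N(s)$ converges weakly to $z^2$ on $I\times I$. By bounded convergence, $f_t$ and $f^\dagger_t$ along these trajectories tend to

$$F(z)=E\,e^{\psi_0+\Psi_1z+\Psi_2z^2},\qquad F^\dagger(z)=E\big\{(\bar\mu+z\beta_I)\,e^{\psi_0+\Psi_1z+\Psi_2z^2}\big\},$$

where $\Psi_1=\int_I\psi_1$ and $\Psi_2=\int_I\int_I\psi_2$ are bounded.

Both expressions define entire functions of $z$. By Lemma 2 the observed law determines them on $[0,1]$, and hence everywhere. For real $z$ the exponential is positive, so $|F^\dagger(z)/F(z)-z\beta_I|\le K$. Therefore

$$\beta_I=\lim_{z\to\infty}\frac{F^\dagger(z)}{zF(z)}. \qquad ∎$$

### 4.4 Interpretation

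The proofs never recover $U$ or its distribution. This is why no restriction on its dimension is needed.

Part (a) uses a single arm. It therefore remains true if $\mu$ depends on the treatment in any bounded way, as it would with an unmeasured confounder affected by treatment. It also applies to an observational study of a time-varying exposure.

Finally, suppose that the delayed effect also depends on $U$, and is uniformly bounded. Both proofs go through with $\beta_I(U)$ inside the average, and every limit point as $z\to\infty$ lies between the infimum and the supremum of $\beta_I(U)$. A non-zero limit then shows that the mediator has an effect of that sign for some individuals.

## 5 Limits of identification

**Theorem 2.**

*(a) Consider a single arm in which the mediator satisfies M1 and is Markov given $U$, and the hazard is bounded away from zero. Let $\delta(t,x)$ be continuous, with $\delta(t,x_0)=0$ and $\sup|\delta|$ sufficiently small. Then there is another such model with the same observed law and with instantaneous effect $\eta-\delta$.*

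*(b) There are two models satisfying A0–A2 and M1 that have the same observed law and a non-zero total effect, such that the effect is wholly indirect in one and wholly direct in the other.*

*(c) If the conditions in M1 are only required for each value of $U$ separately, the delayed effect is not identified. This is so even if the hazard is bounded and there is no instantaneous effect.*

The proof is in the Appendix. For Markov multi-state mediators, Theorems 1(a) and 2(a) give a dichotomy within each arm: the delayed effect is always identified and the instantaneous effect never is. The constructions use Doob transforms, which change a Markov process without changing its bridges; see Conforti and Léonard (2017). They are in the spirit of classical examples where heterogeneity imitates dependence on the current state (Cane, 1977).

## 6 Estimation

In this section there is no instantaneous effect, and $\beta^a=\theta_a'\kappa(t,r,x)$ for a known bounded function $\kappa$ with $\kappa(t,r,x_0)=0$. Then $H^a_t=\theta_a'X_t$, where

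$$X_t=\int_0^t\!\!\int_0^s\kappa(s,r,M(r))\,dr\,ds.$$

There are $n$ independent individuals in each arm, and no censoring before $\tau$. Given estimates $\hat\theta_0,\hat\theta_1$, we define $\hat Q$ by inserting them in (2), replacing expectations by sample means, and truncating to $[0,1]$. Ratios with zero denominator are set to zero.

### 6.1 Unrestricted confounding

Let the mediator be binary with $x_0=0$, and let $\kappa(t,r,x)=\kappa(t,r)x$. Assume that $\kappa(t,r)$ is Lipschitz, non-negative and not identically zero on $0\le r\le t\le\tau$. Let $\mathcal P(K)$ be the class of models in which

- the mediator is Markov given $U$, with intensities in $[1/K,K]$ that are $K$-Lipschitz in time;
- $|\mu|$, $|\alpha_t|$ and $|\theta_a|$ are at most $K$.

We observe $\min(T,\tau)$, but the mediator is seen only at visits $0,\Delta,2\Delta,\dots$. Put $\epsilon_n=\log\log n/\log n$. The estimator in each arm is defined as follows, where $C_0$ is a large and $c_0$ a small constant, depending only on $(K,\kappa,\tau)$.

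1. Choose an interval $I$ and a later interval $I'$ such that $\kappa(t,r)\ge\kappa_0>0$ for $t\in I'$ and $r\in I$.
2. Let $h$ be the smallest multiple of $\Delta$ with $h\ge C_0\epsilon_n$, and let $z=c_0/h$. Place as many adjacent cells $[r_i,r_i+3h]$ in $I$ as possible, with end points at visits. Call their number $N$.
3. Read the mediator at $r_i,\ r_i+h,\ r_i+2h,\ r_i+3h$. Put $\sigma_i=0$ for the pattern $(0,1,0,0)$ and $\sigma_i=1$ for the pattern $(0,1,1,0)$. If every cell shows one of these patterns, put
$$\phi=\prod_iz^{\sigma_i}(1-z)^{1-\sigma_i},\qquad \hat D(t)=h\sum_i\sigma_i\kappa(t,r_i).$$
Otherwise put $\phi=\hat D=0$.
4. Let $\hat\theta_a$ be the following ratio of sums over individuals, truncated to $[-K,K]$:
$$\frac{\sum\phi\,I(T\in I')}{\sum\phi\int_{I'}Y(t)\hat D(t)\,dt}. \tag{7}$$
5. Compute $\hat Q$, carrying the last observed mediator value forward in $X_t$.

**Theorem 3.** *(a) There is a constant $C$, depending only on $(K,\kappa,\tau)$, such that for all large $n$ and all $t,a,a^*,\Delta$,*

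$$\sup_{\mathcal P(K)}E\,|\hat Q(t;a,a^*)-Q(t;a,a^*)|\le C(\Delta+\epsilon_n).$$

*(b) Let $\kappa(t,r)=\kappa_1(t)\kappa_2(r)$ with non-negative Lipschitz factors, where $\kappa_1$ vanishes before and $\kappa_2$ after some time $\tau_1\in(0,\tau)$. If $K$ is large enough, there is a $c>0$ such that for all large $n$, every estimator $\tilde Q$ satisfies*

$$\sup_{\mathcal P(K)}E\,|\tilde Q-Q(\tau;1,0)|\ge c\,\epsilon_n,$$

*even if the mediator is observed continuously.*

The proof is in the Appendix. The quantities $Q(t;a,a)$ are ordinary survival probabilities, so the same rates hold for $SDE$ and $SIE$. The bound in (a) cannot be improved in general once $\Delta\le\epsilon_n$, and of the order of $\log n/\log\log n$ visits suffice to reach it.

### 6.2 Estimation at the parametric rate

The rate in Theorem 3 is slow. It becomes parametric if the mediator model has a sufficient statistic for $U$ that does not determine $X_\tau$. For this result we need neither M1 nor M2, and $\mu(\cdot,U)$ need only be integrable over $[0,\tau]$. The vector $\theta_a$ may have any finite dimension, and the mediator trajectory is observed.

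**Theorem 4.** *Assume A0–A2. Suppose that, given $U$ and $A$, the trajectory of $M$ on $[0,\tau]$ has a positive density with respect to a known law $P_0$, and that this density depends on the trajectory only through a statistic $Z$. Suppose that no non-trivial linear combination of the components of $X_\tau$ is $P_0$-almost surely a function of $Z$. Let $\hat\theta_a$ maximize*

$$\sum\Big[-\theta'X_\tau-\log E_0\{e^{-\theta'X_\tau}\mid Z\}\Big], \tag{8}$$

*where the sum is over the individuals in arm $a$ who survive to $\tau$. Then $\sqrt n(\hat\theta_a-\theta_a)$ is asymptotically normal with mean zero. So is $\sqrt n\{\hat Q(t;a,a^*)-Q(t;a,a^*)\}$ whenever $0<Q(t;a,a^*)<1$.*

*Proof.* In arm $a$, the density of the trajectory jointly with survival to $\tau$ is

$$e^{-\theta_a'X_\tau}\;E\Big[L_\tau(m,U)\,e^{-\int_0^\tau\{\mu(s,U)+\alpha_sa\}ds}\Big].$$

The second factor is a positive function of $Z$. So, given $Z$ and survival, the trajectory follows $P_0(\cdot\mid Z)$ tilted by $e^{-\theta_a'X_\tau}$. Thus (8) is an exact conditional log-likelihood that involves neither $\mu$, $\alpha$ nor the law of $U$.

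Its terms are concave in $\theta$, and their first three derivatives are bounded because $X_\tau$ is bounded. The score has mean zero at $\theta_a$. The information is the mean conditional variance of $X_\tau$ given $Z$, which is positive definite by assumption. The standard theorem on smooth estimating equations (van der Vaart, 1998, Theorems 5.41 and 5.42), with concavity, shows that $\hat\theta_a$ is consistent and asymptotically linear. The sample means in (2) are means of bounded terms that are smooth in $\theta$. A Taylor expansion and the delta method complete the proof. ∎

**Piecewise constant confounding.** Let the mediator be a multi-state process that is Markov given $U$, with positive intensities that are constant on each interval of a known finite partition. The intensities may vary without restriction between individuals, intervals and arms, and may depend in any way on the frailty. Take $P_0$ to have unit intensities, and let $Z$ record the transition counts and occupation times in each interval.

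Suppose that $\kappa$ is continuous and that the components of $B(r,x)=\int_r^\tau\kappa(s,r,x)ds$ are linearly independent. Then the condition on $X_\tau$ holds. To see this, take $v\ne0$. The function $v'B$ is continuous in $r$, vanishes at $r=\tau$, and is not identically zero. So for some state $x$ it is non-constant within some interval. Moving a short stay in $x$ within that interval changes $v'X_\tau$ but not $Z$. Given $Z$ and the order of transitions in each interval, the sojourn times are uniform on a product of simplices under $P_0$. By continuity, $v'X_\tau$ has positive conditional variance with positive probability.

**A linear model at visits.** Let the mediator be constant between visits, with $M_i=U_1+U_2M_{i-1}+U_3\varepsilon_i$, where $U_3>0$ and the $\varepsilon_i$ are independent standard normal. One may take $Z$ to consist of $\sum M_i$, $\sum M_i^2$, $\sum M_iM_{i-1}$ and the last value. Under the condition on $X_\tau$, Theorem 4 then applies to visit data, for any joint distribution of the individual coefficients and the frailty process.

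Removing individual parameters by conditioning is a classical idea (Andersen, 1970; Chamberlain, 1985), and it also underlies the case-crossover design (Maclure, 1991). Under additive hazards it can be applied to the survivors alone, with no restriction on how the frailty changes over time.

## 7 Discussion

In the additive hazards model, the dynamics of a mediator contain enough information to separate its delayed effect from unmeasured confounding. Direct and indirect effects are then identified when there is no instantaneous effect. If such an effect is suspected, and is the same for all individuals, it can be used as a sensitivity parameter in (2).

The result exchanges one kind of assumption for another. Nothing is assumed about which confounders have been measured. Instead, the delayed effect must be additive and common to individuals with the same covariates and treatment, and the mediator must belong to one of two broad classes. The proof extrapolates, so it leans heavily on this structure. Theorem 3 shows that the general result will not give precise estimates at realistic sample sizes. For data analysis, the conditional likelihood of Theorem 4 is the more useful tool.

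The model worked out in detail by Aalen et al. (2020) lets the hazard depend on the latest mediator value only. Theorem 2 shows that its continuous-time counterpart cannot do without some assumption about confounding. The choice between an instantaneous and a delayed effect therefore matters for identification as well as for fit.

We have not treated measurement error, arbitrary dependence of the mediator on its own past, or confounders that respond to the mediator in a general way. It is also open whether direct and indirect effects are identified under similar conditions in the Cox model, where the frailty no longer cancels as it does in Lemma 1.

## Appendix

### A.1 Changing the intensities

Consider a finite-state Markov process with intensities $g_{xy}(t)$ and likelihood $L_t$. Write $\mathcal Gv(t,x)=\partial_tv(t,x)+\sum_yg_{xy}(t)\{v(t,y)-v(t,x)\}$.

**Lemma 3.** *Let $v(t,x)>0$ be continuously differentiable in $t$. The process with intensities $g_{xy}(t)v(t,y)/v(t,x)$ has likelihood*

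$$L_t(m)\,\frac{v(t,m(t))}{v(0,x_0)}\exp\Big\{-\int_0^t\frac{\mathcal Gv}{v}(s,m(s))\,ds\Big\}.$$

*Proof.* The total intensity out of $x$ increases by $(\mathcal Gv-\partial_tv)/v$. The product of the factors $v(s,y)/v(s,x)$ over the transitions of $m$ equals $v(t,m(t))/v(0,x_0)$ times $\exp\{-\int_0^t(\partial_sv/v)(s,m(s))ds\}$. Multiplying these contributions gives the result. ∎

We shall also use the following family. Let $\kappa_1,\kappa_2$ be as in Theorem 3(b), and put

$$J=\int_0^\tau\kappa_2(r)M(r)\,dr,\qquad G(t)=\int_0^t\kappa_1(s)\,ds.$$

Then $\int_0^t\kappa(t,r)M(r)dr=\kappa_1(t)J$. Let $P_0$ be the law of the binary process with unit intensities started at 0. Define $P_u$ by $dP_u/dP_0=e^{-uJ}/\zeta(u)$, where $\zeta(u)=E_0e^{-uJ}$.

The function $v(t,x)=E_0[\exp\{-u\int_t^\tau\kappa_2(r)M(r)dr\}\mid M(t)=x]$ solves $\mathcal Gv=u\kappa_2(t)x\,v$. By Lemma 3, $P_u$ is Markov with intensities $v(t,y)/v(t,x)$. These are bounded away from zero and infinity, and Lipschitz in $t$, uniformly for $u$ in bounded sets.

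### A.2 Proof of Theorem 2

**(a)** Let there be $q$ states. For each value of $U$, solve backwards from $\tau$ the system

$$\mathcal Gv_j=(\delta-c_j)v_j\quad(j=1,\dots,q),\qquad\sum_jv_j(t,x)c_j(t)=\delta(t,x)\quad\text{for all }x.$$

The terminal value $(v_j(\tau,x))$ is a fixed invertible matrix with positive entries and unit row sums. As long as the matrix $(v_j(t,x))$ is invertible, the second equation determines $c(t)$, and the system is an ordinary differential equation.

For $\delta=0$ the solution is the transition matrix from $t$ to $\tau$ times the terminal value. Its entries and the absolute value of its determinant are bounded below, uniformly in $(t,U)$. By Gronwall's inequality, the solution exists on $[0,\tau]$ and has the same properties for small $\delta$. It is uniformly Lipschitz in $t$, and $c=O(\sup|\delta|)$. The row sums $s=\sum_jv_j$ satisfy $\mathcal Gs=\delta(s-1)$ and $s(\tau,\cdot)=1$, so $s\equiv1$.

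Add to $U$ a label that takes the value $j$ with probability $v_j(0,x_0)$. Given this label, let the intensities be $g_{xy}v_j(t,y)/v_j(t,x)$ and the hazard be $\lambda(t)-\delta(t,M(t))+c_j(t)$. The hazard is bounded away from zero for small $\delta$. By Lemma 3, label $j$ contributes

$$L_t(m,U)\,e^{-\int_0^t\lambda(s)ds}\,v_j(t,m(t))$$

to the density of the survivors. Summing over $j$ shows that $f_t$ is unchanged. So is $f_t^\dagger$, because $\sum_jv_j(c_j-\delta)=0$.

**(b)** Take $\tau=1/2$ and a binary mediator started at 0. Put $\nu_0=1/8$, $\nu_1=1/6$ and $v^a(t,x)=1/8-\nu_at+x/4$. With $\gamma^a=v^a(1-v^a)$, define

$$g^a_{01}(t)=4\{\nu_a-\gamma^a(t,0)\},\qquad g^a_{10}(t)=4\{\gamma^a(t,1)-\nu_a\}.$$

These are positive, since $\gamma^a(t,0)\le7/64$ and $\gamma^a(t,1)\ge119/576$. Direct calculation gives $\mathcal Gv^a=-v^a(1-v^a)$.

The first model has no confounder. Its intensities are $g^a$, and its hazard is $1+v^0(t,M(t))$ in both arms. Hence $SDE\equiv1$.

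In the second model $U$ is binary, with $P(U=1)=1/8$. The intensities are transformed as in Lemma 3, by $v^a$ if $U=1$ and by $1-v^a$ if $U=0$. The hazard is $1+U+at/24$. The mediator has no effect, so $SIE\equiv1$, and the total effect is $\exp(-t^2/48)$.

Note that $v^a+at/24=v^0$. By Lemma 3, the types $U=1$ and $U=0$ contribute the fractions $v^a(t,m(t))$ and $1-v^a(t,m(t))$ of the first model's density $f_t$. Their average hazard is $1+v^a+at/24=1+v^0$. So $f_t$ and $f^\dagger_t$ agree in the two models.

**(c)** Let $\xi(u)=1/\cosh(\ell u)$ with $\ell>\int\kappa_2$. Give $U$ a density proportional to $\zeta(u)\xi(u)$, which is integrable, and let the mediator follow $P_U$ in both arms. For $\theta>0$ and a large constant $\mu_0$, compare the bounded hazards

$$\mu_0+\theta\kappa_1(t)J\qquad\text{and}\qquad\mu_0-\theta\ell\kappa_1(t)\tanh[\ell\{U-\theta G(t)\}].$$

The first has a delayed effect and the second has none. Up to the same constant, the densities of the trajectory jointly with $T>t$ are

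$$e^{-\mu_0t}e^{-\theta G(t)J}\int e^{-uJ}\xi(u)\,du\qquad\text{and}\qquad e^{-\mu_0t}\int e^{-uJ}\xi(u-\theta G(t))\,du.$$

A change of variable shows that they are equal for all $t$. ∎

### A.3 Proof of Theorem 3(a)

Constants depend only on $(K,\kappa,\tau)$. We may assume that $h$ is small, since the bound is otherwise trivial. Then $z\ge1$, and $Nh$ lies between two positive constants. Put $D(t)=\int_0^t\kappa(t,r)M(r)dr$.

Fix $U$ and $t\in I'$, and weight each trajectory by its probability of survival to $t$. By (3) and the Markov property, the weighted measure factorizes over the cells and the two remaining periods, given the state 0 at all cell boundaries. Let $R_i(\sigma)$ be the total weight of pattern $\sigma$ in cell $i$. Let $d_i(\sigma)$ be the weighted mean, given that pattern, of the integral of $\kappa(t,r)M(r)$ over the cell.

Trajectories with four or more transitions in the cell have total weight $O(h^4)$. Those with two transitions have density $g_{01}(r_i)g_{10}(r_i)\{1+O(h)\}$ in their transition times. The first time lies in the first third of the cell. The second lies in the middle third if $\sigma=0$, and in the last third if $\sigma=1$. Hence

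$$R_i(\sigma)=g_{01}(r_i)g_{10}(r_i)h^2\{1+O(h)\},\qquad d_i(\sigma)=(1+\sigma)h\,\kappa(t,r_i)+O(h^2).$$

Put $V_i=(1-z)R_i(0)+zR_i(1)$ and $\rho_i=R_i(1)/V_i$. If $c_0$ is small enough, then $V_i\ge R_i(0)/2$ and $1/3\le\rho_i\le3$. The factors from outside the cells are bounded below, so

$$\omega:=E\{\phi Y(t)\mid U\}\ge c\,(ch^2)^N>0.$$

Summing over patterns as in (6) gives

$$E\{\phi Y(t)\hat D(t)\mid U\}=\omega z\sum_i\rho_ih\,\kappa(t,r_i)\ge cz\omega,$$

$$E\{\phi Y(t)D(t)\mid U\}=\omega\Big[O(1)+\sum_i\big\{d_i(0)+z\rho_i(d_i(1)-d_i(0))\big\}\Big].$$

The term $O(1)$ is the exposure outside the cells. Since $Nh=O(1)$ and $zNh^2=O(1)$, these two expectations differ by $O(\omega)$.

Let $e_1$ and $e_2$ be the means of one term in the numerator and denominator of (7). As $\phi$ is determined before $I'$ begins,

$$e_1=\int_{I'}E\big[\phi Y(t)\{\mu(t,U)+\alpha_ta+\theta_aD(t)\}\big]dt=\theta_ae_2+O\Big(\int_{I'}E\omega\,dt\Big).$$

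Also $e_2\ge cz\int_{I'}E\omega\,dt$. Therefore $|e_1/e_2-\theta_a|\le C/z=O(h)$.

Each term in (7) is bounded by $Cz^N$, and $e_2\ge c(ch^2)^N$. Let $\hat e_1,\hat e_2$ be the sample means. If $|\hat e_2-e_2|\le e_2/2$, then

$$|\hat e_1/\hat e_2-e_1/e_2|\le C\big(|\hat e_1-e_1|+|\hat e_2-e_2|\big)/e_2.$$

The opposite event has probability at most $2E|\hat e_2-e_2|/e_2$, and on it the error of $\hat\theta_a$ is at most $2K$. Thus

$$E|\hat\theta_a-\theta_a|\le Ch+n^{-1/2}\exp\{Ch^{-1}\log(1/h)\}.$$

For large $C_0$ the exponential is at most $n^{1/4}$. Since $h\le\Delta+C_0\epsilon_n$, the risk is $O(\Delta+\epsilon_n)$.

Finally, carrying values forward changes $X_t$ by at most $C\Delta$ times the number of transitions, and this number has bounded mean. The terms averaged in (2) are bounded, and Lipschitz in $\theta$ and $X_t$. The population denominators are bounded below. Hence the risk of $\hat Q$ is at most $C(E|\hat\theta_0-\theta_0|+E|\hat\theta_1-\theta_1|+\Delta+n^{-1/2})$. ∎

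### A.4 Proof of Theorem 3(b)

For a normal distribution, a shift is the same as an exponential tilt. We imitate this property with a bounded distribution, using Gauss quadrature as in Wu and Yang (2020).

Let $\xi_N$ be the $N$-point Gauss quadrature distribution for the normal law with mean 0 and variance $1/N$. It matches the first $2N-1$ moments of that law. Its support points are the eigenvalues of the tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{i/N}$, $1\le i<N$, so they lie in $[-2,2]$. Put $\varphi(s)=\int e^{-us}\xi_N(du)$. The Taylor series of $\varphi(s)$ and $e^{s^2/(2N)}$ agree up to order $2N-1$. Bounding their tails gives, on any fixed bounded interval,

$$\big|\varphi(s)-e^{s^2/(2N)}\big|+\Big|\frac{d}{ds}\big\{\varphi(s)-e^{s^2/(2N)}\big\}\Big|\le\frac{C^N}{N!}. \tag{9}$$

Let $U$ have law $\zeta(u)\xi_N(du)/\bar\zeta$, where $\bar\zeta=\int\zeta\,d\xi_N$ is bounded below. Let the mediator follow $P_U$ in arm 1, and $P_3$ in arm 0. For a large constant $\mu_0$, consider two hazards.

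- **Model I:** $\mu=\mu_0$, $\alpha_t=0$, $\theta_0=0$ and $\theta_1=1/N$.
- **Model II:** $\theta_0=\theta_1=0$, with
$$\mu(t,U)=\mu_0-\kappa_1(t)U+d(t),\qquad\alpha_t=\kappa_1(t)G(t)/N-d(t),$$
where $d(t)=\frac{d}{dt}\log E\,e^{UG(t)}$.

Both models lie in $\mathcal P(K)$ for a $K$ that does not depend on $N$. In arm 0 they agree exactly: $T$ is independent of the mediator, and $P(T>t)=e^{-\mu_0t}$. In arm 1, the densities of the whole trajectory jointly with $T>t$, relative to $P_0$, are

$$\bar\zeta^{-1}e^{-\mu_0t}\,e^{-G(t)J/N}\varphi(J)\qquad\text{and}\qquad\bar\zeta^{-1}e^{-\mu_0t}\,e^{-G(t)^2/(2N)}\varphi(J-G(t)).$$

These would be equal if $\varphi(s)$ were $e^{s^2/(2N)}$. By (9), they and their time derivatives differ by at most $C^N/N!$, for a new constant $C$. The total variation distance between the two laws of $(M,\min(T,\tau))$ therefore has a bound of the same form.

Let $E_u$ denote expectation under $P_u$, and $E_*$ expectation under the marginal law of the mediator in arm 1. In Model I,

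$$Q(\tau;1,0)=e^{-\mu_0\tau}E_3\,e^{-G(\tau)J/N}.$$

In Model II the mediator has no effect, so

$$Q(\tau;1,0)=P(T>\tau\mid A=1)=e^{-\mu_0\tau}E_*\,e^{-G(\tau)J/N}+O(C^N/N!).$$

The derivative of $E_uJ$ is $-\mathrm{Var}_u(J)<0$, so $E_*J-E_3J\ge E_2J-E_3J>0$. Expanding the exponentials shows that the two targets differ by at least $c/N$ for large $N$.

Take $N=\lceil2/\epsilon_n\rceil$. Then $nC^N/N!\to0$, so the total variation distance between the laws of the two samples tends to zero. For any estimator, the sum of the two risks is at least the distance between the targets times one minus this total variation distance. The larger risk is therefore at least a constant times $\epsilon_n$. ∎
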